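\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\GL}{\mathrm{GL}_2}
\newcommand{\GE}{\mathrm{GE}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathfrak{p}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\setlist[enumerate]{leftmargin=24pt,itemsep=0pt,topsep=2pt,label=\textup{(\roman*)}}

\title{\bf\large Elementary matrices over Laurent polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For which principal ideal domains $D$ is $\SL(D[t,t^{-1}])$ generated by elementary matrices? This question goes back to work of Bachmuth and Mochizuki, and it was recently posed in this form by Abramenko. We prove that elementary generation holds for every principal ideal domain in a number field that has infinitely many units. That leaves ten rings in number fields, of which four are known to fail and one, the ring of rational integers, is the subject of an announcement by Abramenko and Bux. The proof has two parts. For an arbitrary principal ideal domain, we show that the Farey graph of $D[t,t^{-1}]$ is connected as soon as its vertices $(\alpha+\beta t,\gamma)$ lie in a single component. For arithmetic rings, we then connect these vertices by means of a reciprocity law. We also obtain elementary generation for all B\'ezout domains of stable rank one, including the ring of all algebraic integers, and for all sufficiently large rings of $S$-integers in a global function field.
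\end{abstract}

\section{Introduction}\label{sec1}

Over a Euclidean domain, each two-by-two matrix of determinant $1$ is a product of the \emph{elementary matrices}
\[
E_{12}(r)=\begin{pmatrix}1&r\\0&1\end{pmatrix}\quad\text{and}\quad E_{21}(r)=\begin{pmatrix}1&0\\r&1\end{pmatrix}.
\]
The systematic study of this property began with Cohn \cite{Co}, who showed that it fails for the polynomial rings $\Z[t]$ and $F[s,t]$, where $F$ is a field. Given a commutative ring $R$, we write $\GE(R)$ for the group generated by the elementary matrices and the invertible diagonal matrices. Cohn calls $R$ a \emph{$\GE$-ring} if $\GE(R)=\GL(R)$, or, equivalently, if the elementary matrices generate $\SL(R)$.

Our concern is with the ring $D[t,t^{-1}]$ of Laurent polynomials over an integral domain $D$. Chu \cite{Ch} proved that if this is a $\GE$-ring, then $D$ is a \emph{B\'ezout domain}, meaning that its finitely generated ideals are principal. In the positive direction, $D[t,t^{-1}]$ is a $\GE$-ring when $D$ is a discrete valuation ring, by a theorem of Bachmuth and Mochizuki \cite{BaMo}, and more generally when $D$ is a valuation domain \cite{Ch}. It is not enough for $D$ to be Euclidean: the property fails for $D=F[s]$ (see \cite{Ch}), and it fails for $D=F[s,s^{-1}]$ whenever $F$ is not algebraic over a finite field, by recent work of Ionin and Semidetnov \cite{IoSe} and Abramenko \cite{Ab}. These difficulties are special to matrices of size two; for larger matrices there are general theorems of Suslin \cite{Su}.

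In \cite{Ab}, Abramenko asks for which principal ideal domains $D$ the ring $D[t,t^{-1}]$ is a $\GE$-ring, and he announces joint work with Bux showing that $D=\Z$ is an example. Here we give a criterion that applies to all principal ideal domains, and we use it to answer the question for those that lie in a number field and have infinitely many units. The rest of this introduction describes the results.

We write column vectors as pairs $(f,g)$. A pair of elements of $R$ is \emph{unimodular}, and its entries are \emph{coprime}, if $fR+gR=R$. We write $(f,g)\sim(f',g')$ if some member of $\GE(R)$ maps one pair to the other. Thus we may exchange the two entries, multiply an entry by a unit, or add a multiple of one entry to the other.

\begin{definition}
The \emph{Farey graph} of $R$ has as its vertices the unimodular pairs, taken up to multiplication by units. Two vertices are adjacent if they are the columns of an invertible matrix. A pair $(f,g)$ is \emph{elementary} if $(f,g)\sim(1,0)$.
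\end{definition}

The elementary pairs are the vertices that can be joined to $(1,0)$ by a path, and $R$ is a $\GE$-ring precisely when its Farey graph is connected; see Hutchinson \cite{Hu}. For example, if $R=\Z[\frac12][t,t^{-1}]$, then
\[
(5+3t,\,9)\sim(3t-4,\,9)\sim(3t-4,\,12)\sim(3t-4,\,3)\sim(-4,\,3)\sim(1,0),
\]
where the second step uses the identity $9t-3(3t-4)=12$. We describe a vertex $(\alpha+\beta t,\gamma)$ with $\alpha,\beta,\gamma\in D$, such as this one, as \emph{linear}. Our first theorem says that connectivity is decided by the linear vertices.

Recall that a commutative ring has \emph{stable rank one} if, whenever $x$ and $y$ are coprime, $x+cy$ is a unit for some $c$. Semilocal rings have this property, so every principal ideal domain satisfies the hypothesis of the theorem.

\begin{theorem}\label{thm1}
Let $D$ be a B\'ezout domain such that $D/bD$ has stable rank one for each nonzero $b\in D$. The following statements about $R=D[t,t^{-1}]$ are equivalent:
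\begin{enumerate}
\item $R$ is a $\GE$-ring;
\item every linear vertex of the Farey graph of $R$ is elementary;
\item the pair $(x+ybzt,\,yb^2)$ is elementary whenever $x,y,z,b\in D$ are such that $b\neq0$, $x$ is coprime to $yb$, and $z$ is coprime to $b$.
\end{enumerate}
\end{theorem}

When $D$ itself has stable rank one, statement (iii) can be checked in a few lines. This gives the following extension of the theorems of Bachmuth, Mochizuki and Chu on valuation domains.

\begin{theorem}\label{thm2}
If $D$ is a B\'ezout domain of stable rank one, then $D[t,t^{-1}]$ is a $\GE$-ring.
\end{theorem}

Theorem~\ref{thm2} applies to all semilocal principal ideal domains and to the ring of all algebraic integers (for the stable rank of the latter, see \cite{Va2}).

The ring of integers of a number field does not have stable rank one, and for such rings statement (iii) is an arithmetic problem. Its solution is our main result.

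\begin{theorem}\label{thm3}
Let $D$ be a principal ideal domain whose field of fractions is a number field. If $D$ has infinitely many units, then $\SL(D[t,t^{-1}])$ is generated by elementary matrices.
\end{theorem}

Examples include $\Z[\sqrt2]$, $\Z[e^{2\pi i/5}]$, and $\Z[1/N]$ for $N\geq 2$. The theorem is unconditional, and it does not require $D$ to be Euclidean. Combined with Chu's necessary condition, it shows that if $D$ is a ring of $S$-integers in a number field, with infinitely many units, then \emph{$D[t,t^{-1}]$ is a $\GE$-ring if and only if $D$ has class number one}.

The principal ideal domains in number fields that have finitely many units are $\Z$ and the nine imaginary quadratic rings of integers of class number one. Four of these nine are not $\GE$-rings \cite{Co}, and setting $t=1$ shows that their Laurent polynomial rings are not $\GE$-rings either. Our proof does not cover $\Z$, the case announced in \cite{Ab}, and it says nothing about the five Euclidean imaginary quadratic rings.

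Let us outline the proof of Theorem~\ref{thm3}. For coprime $m$ and $n$ in $D$, we write $m\perp n$ if the linear vertex $(m+nt,\,mn)$ is elementary. This relation is symmetric, because $t$ can be exchanged with $t^{-1}$. On the other hand, a theorem of Vaserstein implies that, away from finitely many primes, the relation depends only on the class of $n$ modulo $m^2$, and the classes that satisfy it form a group. We combine these facts with Chebotarev's theorem to show that the relation always holds. This last step is modelled on the computation of Mennicke symbols by Bass, Milnor and Serre \cite{BaMiSe}.

In characteristic $p$, the Chebotarev argument does not reach the $p$-part of the group of units modulo $m^2$. We can replace it by Weil's bound for character sums, provided that the places of small degree are inverted.

\begin{theorem}\label{thm4}
Let $K$ be a function field of genus $g$ with constant field $\mathbb{F}_q$. Let $S$ be a finite set of at least two places of $K$ whose ring of $S$-integers $D$ is a principal ideal domain. Suppose that the degree $d$ of each place outside $S$ satisfies
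\[
d\geq2\quad\text{and}\quad q^{(d-1)/2}\geq 4g+2d-2.
\]
Then $D[t,t^{-1}]$ is a $\GE$-ring.
\end{theorem}

For a given field $K$, these hypotheses hold for all finite sets $S$ that contain some fixed finite set. We do not determine what happens for smaller sets $S$.

\section{Linear vertices}\label{sec2}

This section contains the proof of Theorem~\ref{thm1}. We start with a standard observation, which will be used throughout.

\begin{lemma}\label{lem1}
Let $R$ be a commutative ring and let $M\in\GL(R)$. If $M$ maps some elementary pair to an elementary pair, then $M\in\GE(R)$. In particular, $M\in\GE(R)$ if one of its rows or columns is elementary.
\end{lemma}
\begin{proof}
There are $U,V\in\GE(R)$ such that $V^{-1}MU$ fixes $(1,0)$. This matrix is invertible and upper triangular, so it belongs to $\GE(R)$. The statement about columns follows, and so does the statement about rows, since $\GE(R)$ is closed under transposition.
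\end{proof}

Now let $D$ and $R$ be as in Theorem~\ref{thm1}. Clearly (i) implies (ii). The pairs in (iii) are unimodular, because a prime ideal of $R$ that contains both entries must contain $yb$ and $x$. Hence (ii) implies (iii). \emph{For the rest of this section we assume \textup{(iii)}.} By taking $b=1$ and $z=0$, and applying Lemma~\ref{lem1}, we see that
\[
\GL(D)\subset\GE(R).
\]

We write $f_i$ for the coefficient of $t^i$ in a Laurent polynomial $f$, and for $j\leq k$ we write $R[j,k]$ for the set of $D$-linear combinations of $t^j,\dots,t^k$. Let $f\longmapsto\overline f$ be the automorphism of $R$ that fixes $D$ and exchanges $t$ with $t^{-1}$. It preserves the relation $\sim$.

Over a field, we could shorten a pair $(f,g)$ by subtracting a multiple of $tg$ from $f$. Over $D$ we must first multiply $f$ by a constant $b$, which is not an invertible operation. The following definition records such a step. Our aim will be to modify the step until $b$ becomes a unit.

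\begin{definition}
A \emph{frame} consists of a quadruple $(f,g,h,e)$ of elements of $R$, with $(f,g)$ unimodular, and constants $b,z,u,v\in D$, such that
\begin{equation}\label{eqn1}
bv+zu=1,\qquad h=bf-ztg,\qquad te=uf+vtg.
\end{equation}
We call $b$ the \emph{level} of the frame. The frame lies in the \emph{window} $[j,k]$, of \emph{width} $k-j\geq0$, if
\[
f\in R[j,k+1],\qquad g,h\in R[j,k],\qquad e\in R[j-1,k].
\]
Two frames are \emph{equivalent} if their pairs $(f,g)$ are related by $\sim$.
\end{definition}

Solving \eqref{eqn1} for $f$ and $g$ gives
\[
g=be-ut^{-1}h\quad\text{and}\quad t^{-1}f=ze+vt^{-1}h.
\]
Hence $(\overline e,\overline h,\overline g,\overline f)$, with constants $b,u,z,v$, is a frame of level $b$ in the window $[-k,-j]$. We call it the \emph{reflection} of the original frame. Since $\GL(D)\subset\GE(R)$, we have $(f,g)\sim(e,h)$, so equivalent frames have equivalent reflections.

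The next lemma is the only other place where (iii) is used.

\begin{lemma}\label{lem2}
Let $(f,g,h,e)$ be a frame of level $b$ in the window $[j,k]$, with $f_j\neq0$. There is a matrix $B\in\SL(D[t])\cap\GE(R)$ such that $B$ and the pair $(\tilde f,\tilde g)=B(f,g)$ have the following properties:
\begin{enumerate}
\item $\tilde f\in R[j,k+1]$ and $\tilde g\in R[j,k]$;
\item $\tilde g_j$ divides $b^2\tilde f_j$;
\item modulo $b$, the matrix $B$ is upper triangular with constant diagonal entries.
\end{enumerate}
\end{lemma}
\begin{proof}
If $b=0$, then the identity matrix will do, so suppose that $b\neq0$. Let $d$ generate the nonzero ideal $g_jD+b^2f_jD$, and choose $x,y\in D$ with
\[
x\,\frac{g_j}{d}+y\,\frac{b^2f_j}{d}=1.
\]
We may add any multiple of $b^2f_j/d$ to $x$, adjusting $y$ accordingly. Since $D/bD$ has stable rank one, we can thereby arrange that $x$ is coprime to $b$. It is also coprime to $y$, so there are $x',y'\in D$ with $xx'-yy'b^2=1$. Define
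\[
B=\begin{pmatrix}x'+x'^2ybz\,t & \ y'+x'yy'bz\,t-x'^2yz^2\,t^2\\[2pt] yb^2 & x-ybz\,t\end{pmatrix}.
\]
Then
\[
\det B=(xx'-yy'b^2)+x'ybz\,(xx'-yy'b^2-1)\,t=1.
\]
The second row of $B$ is elementary, by statement (iii) of Theorem~\ref{thm1} with $-z$ in place of $z$. Hence $B\in\GE(R)$. Property (iii) of the lemma is visible from the entries of $B$.

Substituting $h=bf-ztg$, one checks that
\[
\tilde g=xg+ybh\quad\text{and}\quad b\tilde f=x'h+y'bg+x'^2zt\,\tilde g,
\]
and these equations give (i). Finally, $\tilde g_j=xg_j+yb^2f_j=d$ and $\tilde f_j=x'f_j+y'g_j$, which gives (ii).
\end{proof}

We can now slide a frame one place to the right without introducing new prime factors into its level.

\begin{lemma}\label{lem3}
A frame $(f,g,h,e)$ of level $b$ in the window $[j,k]$ is equivalent to a frame $(f',g',h',e')$ in the window $[j+1,k+1]$, of level $b'$ say, such that either $b'$ is a unit or all of the following hold:
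\begin{enumerate}
\item $b'$ divides $b^2$;
\item if $a>j$ and $t^a\in fD[t]+gD[t]$, then $t^a\in f'D[t]+g'D[t]$;
\item modulo any maximal ideal $\pp$ of $D$ that contains $b'$, we have $g'\equiv\lambda g$ for some $\lambda\in D\setminus\pp$, and if $g\equiv0$, then $f'\equiv\mu tf$ for some $\mu\in D\setminus\pp$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $f_j=0$, then we take the frame $(f,tg,f,tg)$ with constants $1,0,0,1$, which has level $1$.

Otherwise, let $B$ and $(\tilde f,\tilde g)$ be given by Lemma~\ref{lem2}. The pair $(\tilde f_j,\tilde g_j)$ is the image of $(f_j,g_j)$ under the invertible matrix $B|_{t=0}$, so it is not zero. Since $D$ is a B\'ezout domain, we can write
\[
\tilde g_j=\delta b',\qquad \tilde f_j=\delta u',\qquad b'v'+z'u'=1,
\]
where all of these constants belong to $D$ and $\delta\neq0$. Define
\[
r=z'\tilde f+v'\tilde g\quad\text{and}\quad g'=b'\tilde f-u'\tilde g.
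\]
Both lie in $R[j,k+1]$, with $r_j=\delta$ and $g'_j=0$. Moreover,
\[
\tilde g=b'r-z'g'\quad\text{and}\quad \tilde f=u'r+v'g'.
\]
It follows that $(f',g',h',e')=(tr,\,g',\,t\tilde g,\,\tilde f)$, with constants $b',z',u',v'$, is a frame in the window $[j+1,k+1]$. It is equivalent to the given frame because $(tr,g')\sim(r,g')\sim(\tilde f,\tilde g)\sim(f,g)$.

By Lemma~\ref{lem2}(ii), $b'$ divides $b^2u'$. As $b'$ and $u'$ are coprime, we obtain (i).

For (ii), note that $(f,g)$ and $(r,g')$ differ by a matrix in $\GL(D[t])$, so we can write $t^a=\phi r+\psi g'$ with $\phi,\psi\in D[t]$. Comparing coefficients of $t^j$ gives $\phi_0\delta=0$. Hence $t$ divides $\phi$ in $D[t]$, and $t^a=(\phi/t)f'+\psi g'$.

For (iii), observe that $b\in\pp$, by (i), and that $u',z'\notin\pp$. By Lemma~\ref{lem2}(iii), the matrix $B$ is upper triangular modulo $\pp$, with constant diagonal entries $x'$ and $x$, say, whose product is $1$ modulo $\pp$. Therefore $g'\equiv-u'\tilde g\equiv-u'xg$. If $g\equiv0$, then $f'\equiv z't\tilde f\equiv z'x'tf$.
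\end{proof}

By reflecting, applying Lemma~\ref{lem3}, and reflecting back, we can also slide a frame to the left, into the window $[j-1,k-1]$. Unless the new level is a unit, (i) again holds, and (ii) and (iii) take the following forms:
\begin{enumerate}
\item[(ii$'$)] if $c<k$ and $t^c\in eD[t^{-1}]+hD[t^{-1}]$, then $t^c\in e'D[t^{-1}]+h'D[t^{-1}]$;
\item[(iii$'$)] modulo $\pp$, we have $h'\equiv\lambda h$, and if $h\equiv0$, then $e'\equiv\mu t^{-1}e$, where $\lambda,\mu\in D\setminus\pp$.
\end{enumerate}

The point is that no prime factor of the level can survive a long slide in both directions.

\begin{lemma}\label{lem4}
Each frame in a window of width $m$ is equivalent to a frame of unit level in a window of width $m$.
\end{lemma}
\begin{proof}
Let $(f,g,h,e)$ lie in the window $[j,j+m]$. Since $(f,g)$ is unimodular, we can choose $a>j+m$ such that $t^a\in fD[t]+gD[t]$. Slide the frame to the right until its window is $[a,a+m]$, and call the result the \emph{middle} frame. Choose $c<a+m$ such that $t^c\in eD[t^{-1}]+hD[t^{-1}]$ for the middle frame. Then slide to the left until the window is $[c-m,c]$, and call the result the \emph{final} frame.

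Suppose that none of these frames has unit level. Let $\pp$ be a maximal ideal that contains the level of the final frame. By (i), it contains the levels of all the frames. We work modulo $\pp$.

During the slides to the right, $g$ changes only by nonzero constant factors, by (iii). The first window and the middle window are disjoint, so $g\equiv0$ throughout these slides. In each frame we have $h\equiv-ztg$ and $zu\equiv1$, so $g\equiv0$ if and only if $h\equiv0$. By (iii$'$), it follows that $g\equiv h\equiv0$ in every frame.

In each frame, then, $f$ is a unit of $(D/\pp)[t,t^{-1}]$, so it is a nonzero constant multiple of some power $t^i$. By \eqref{eqn1}, $e$ is a nonzero constant multiple of $t^{i-1}$. According to (iii) and (iii$'$), the exponent $i$ increases by $1$ at each slide to the right and decreases by $1$ at each slide to the left. Hence the difference $\kappa$ between $i$ and the left endpoint of the window is the same for all the frames.

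In the middle frame we have $t^a\in fD[t]+gD[t]$, by (ii). Hence $i\leq a$, so $\kappa\leq0$. In the final frame we have $t^c\in eD[t^{-1}]+hD[t^{-1}]$, by (ii$'$). Hence $c\leq i-1$, so $\kappa\geq m+1$. This is a contradiction.
\end{proof}

We are now ready to prove statement (i) of Theorem~\ref{thm1}. By Lemma~\ref{lem1}, it is enough to show that each unimodular pair $(f,g)$ is elementary. Suppose that $f,g\in R[j,j+n]$; we argue by induction on $n$.

If $n=0$, then $(f,g)$ is $t^j$ times a pair of constants. These constants are coprime in $D$, as we see by setting $t=1$, so $(f,g)$ is elementary.

Suppose that $n\geq1$. After applying a matrix from $\GL(D)$, we may assume that $g_{j+n}=0$. Choose coprime $b,z\in D$ with $bf_{j+n}=zg_{j+n-1}$, and choose $u,v\in D$ with $bv+zu=1$. Then \eqref{eqn1} defines a frame in the window $[j,j+n-1]$. By Lemma~\ref{lem4}, it is equivalent to a frame $(f',g',h',e')$ of unit level $b'$ in a window of width $n-1$. Since $h'=b'f'-z'tg'$, we have
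\[
(f,g)\sim(f',g')\sim(h',g'),
\]
and the last of these pairs is elementary by the inductive hypothesis. Theorem~\ref{thm1} is proved.

\section{Domains of stable rank one}\label{sec3}

Next we deduce Theorem~\ref{thm2}. Let $D$ be a B\'ezout domain of stable rank one. Its quotients also have stable rank one \cite{Va2}, so we need only verify statement (iii) of Theorem~\ref{thm1}.

With the notation of that statement, there are units $\varepsilon$ and $\eta$ of $D$ such that $x\equiv\varepsilon\pmod{yb^2}$ and $z\equiv\eta\pmod b$. Since $b(\varepsilon+yb\eta t)-\eta t\cdot yb^2=\varepsilon b$, we obtain
\[
(x+ybzt,\,yb^2)\sim(\varepsilon+yb\eta t,\,yb^2)\sim(\varepsilon+yb\eta t,\,b)\sim(\varepsilon,\,b)\sim(1,0).
\]
This proves Theorem~\ref{thm2}.

\section{Reciprocity for arithmetic rings}\label{sec4}

In this section $K$ is a global field and $S$ is a finite set of at least two places of $K$, including all the archimedean places. We assume that the ring $D$ of $S$-integers is a principal ideal domain, and we put $R=D[t,t^{-1}]$. We will convert statement (iii) of Theorem~\ref{thm1} into a statement about the finite groups $(D/m^2D)^\times$.

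Let $w$ be the number of roots of unity in $K$ if $K$ is a number field, and let $w=1$ otherwise. We say that an element of $D$ is \emph{good} if it is nonzero and coprime to $w$. For nonzero $m\in D$, define
\[
\Delta(m)=\left\{\begin{pmatrix}\alpha&\beta\\\gamma&\delta\end{pmatrix}\in\SL(D):\beta,\gamma\in mD\right\}.
\]
Sending a matrix to the class of $\delta$ gives a homomorphism $\Delta(m)\longrightarrow(D/m^2D)^\times$. Its kernel $G(m)$ consists of the matrices in $\Delta(m)$ with $\alpha\equiv\delta\equiv1\pmod{m^2}$. Let $E(m)$ be the subgroup of $G(m)$ generated by $E_{12}(mD)$ and $E_{21}(mD)$. We quote the following result.

\begin{theorem}[Vaserstein; Bass, Milnor and Serre]\label{thmV}
If $m$ is good, then $E(m)=G(m)$. In particular, $\SL(D)$ is generated by elementary matrices.
\end{theorem}

More precisely, Vaserstein's theorem \cite{Va1} (see also Liehl \cite{Li}, who corrects a step of the proof) says that $E(m)$ is normal in $G(m)$, with quotient $\mathrm{SK}_1(D,m^2D)$. By \cite[Theorem~3.6 and Corollary~4.3]{BaMiSe}, this group is trivial unless $D$ is the ring of integers of a totally imaginary number field, and in that case it is still trivial when $m$ is coprime to $w$.

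Given $m\neq0$, and given $z$ coprime to $m$, we define
\[
P_{m,z}=\begin{pmatrix}1&zt\\0&m\end{pmatrix},\quad\text{so that}\quad P_{m,z}(x,y)=(x+yzt,\,my).
\]
This matrix is invertible over $K[t]$, though usually not over $R$.

\begin{lemma}\label{lem5}
Let $m\neq0$, and let $z$ be coprime to $m$.
\begin{enumerate}
\item We have $P_{m,z}E(m)P_{m,z}^{-1}\subset\GE(R)$.
\item Suppose that $m$ is good. Let $(x,y)$ and $(x',y')$ be unimodular pairs in $D$ with $x,x'\in mD$ and $y\equiv y'\pmod{m^2}$. Then $P_{m,z}(x,y)\sim P_{m,z}(x',y')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T$ be the diagonal matrix with entries $t$ and $1$, and choose $C\in\SL(D)$ with first column $(z,m)$. Then $TC\in\GE(R)$, by Theorem~\ref{thmV}. For $c\in D$, we have $P_{m,z}E_{12}(mc)P_{m,z}^{-1}=E_{12}(c)$ and
\[
P_{m,z}E_{21}(mc)P_{m,z}^{-1}=\begin{pmatrix}1+cmzt&-cz^2t^2\\cm^2&1-cmzt\end{pmatrix}=(TC)E_{12}(-ct)(TC)^{-1}.
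\]
This proves (i).

For (ii), observe that $y$ is coprime to $mx$, so $(x,y)$ is the second column of some $M\in\Delta(m)$. Likewise, $(x',y')$ is the second column of some $M'\in\Delta(m)$. The matrix $M'M^{-1}$ maps $(x,y)$ to $(x',y')$, and it lies in $G(m)=E(m)$. Now apply (i).
\end{proof}

Suppose that $m$ and $n$ are nonzero, that $mx$ is coprime to $n$, and that $nz$ is coprime to $m$. We define
\[
\langle m,x;n,z\rangle=(mx+nzt,\,mn)=P_{m,z}(mx,n).
\]
Exchanging $t$ with $t^{-1}$, and then multiplying the first entry by $t$, we obtain the reciprocity law
\begin{equation}\label{eqn2}
\langle m,x;n,z\rangle\text{ is elementary}\quad\Longleftrightarrow\quad\langle n,z;m,x\rangle\text{ is elementary}.
\end{equation}
If $m$ is good, then the truth of the left-hand statement does not depend on $x$, by Lemma~\ref{lem5}(ii). Similarly, if $n$ is good, then the truth of the right-hand statement does not depend on $z$. This justifies the following definition.

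\begin{definition}
For good coprime elements $m$ and $n$ of $D$, we write $m\perp n$ if $\langle m,x;n,z\rangle$ is elementary for one, and hence every, permissible choice of $x$ and $z$.
\end{definition}

The relation $\perp$ is symmetric, by \eqref{eqn2}. For fixed $m$, it depends only on the class of $n$ modulo $m^2$, by Lemma~\ref{lem5}(ii). Each class in $(D/m^2D)^\times$ has a good representative, by the Chinese remainder theorem, so we can define
\[
H(m)=\{n\bmod m^2: m\perp n\}\subset(D/m^2D)^\times.
\]
We write $y\in H(m)$ to mean that the class of $y$ lies in $H(m)$. Lemma~\ref{lem5}(ii) then shows that, if $m$ is good, $z$ is coprime to $m$, and $(x,y)$ is a unimodular pair in $D$ with $x\in mD$, then
\begin{equation}\label{eqn3}
P_{m,z}(x,y)\text{ is elementary}\quad\Longleftrightarrow\quad y\in H(m).
\end{equation}

\begin{lemma}\label{lem6}
If $m$ is good, then $H(m)$ is a subgroup of $(D/m^2D)^\times$ that contains the image of $D^\times$.
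\end{lemma}
\begin{proof}
If $\varepsilon\in D^\times$, then $P_{m,1}(0,\varepsilon)=(\varepsilon t,\varepsilon m)$ is elementary, so $\varepsilon\in H(m)$. Since $(D/m^2D)^\times$ is finite, it remains to prove that $H(m)$ is closed under multiplication.

Suppose that $\delta,n\in H(m)$. As $\delta$ is coprime to $m^2$, there is a matrix
\[
M=\begin{pmatrix}\alpha&\beta\\\gamma&\delta\end{pmatrix}\in\Delta(m).
\]
Using $\alpha\delta-\beta\gamma=1$, we find that
\[
Q=P_{m,1}MP_{m,\delta^2}^{-1}=\begin{pmatrix}\alpha+\gamma t&\ (\beta-\beta\gamma\delta t-\gamma\delta^2t^2)/m\\ m\gamma&\delta-\gamma\delta^2t\end{pmatrix}.
\]
This matrix belongs to $\SL(R)$, because $m$ divides $\beta$ and $\gamma$. It maps $P_{m,\delta^2}(0,1)$ to $P_{m,1}(\beta,\delta)$, and both of these pairs are elementary, by \eqref{eqn3}. Hence $Q\in\GE(R)$, by Lemma~\ref{lem1}.

The pair $P_{m,\delta^2}(m,n)$ is also elementary. Therefore so is its image under $Q$, which is
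\[
P_{m,1}(\alpha m+\beta n,\,\gamma m+\delta n).
\]
Here $\alpha m+\beta n\in mD$ and $\gamma m+\delta n\equiv\delta n\pmod{m^2}$, so \eqref{eqn3} gives $\delta n\in H(m)$.
\end{proof}

\begin{lemma}\label{lem7}
If $H(m)=(D/m^2D)^\times$ for every good $m$, then $R$ is a $\GE$-ring.
\end{lemma}
\begin{proof}
Consider a pair $(x+ybzt,\,yb^2)$ from statement (iii) of Theorem~\ref{thm1}; note that $b$ need not be good. Choose $u,v\in D$ with $bv+zu=1$. Then
\[
\begin{pmatrix}u&v\\-b&z\end{pmatrix}\begin{pmatrix}t^{-1}&0\\0&1\end{pmatrix}\begin{pmatrix}x+ybzt\\yb^2\end{pmatrix}=\begin{pmatrix}by+xut^{-1}\\-bxt^{-1}\end{pmatrix}.
\]
After exchanging $t$ with $t^{-1}$, we see that it is enough to prove that $(by+xut,\,bx)=P_{b,u}(by,x)$ is elementary.

Since $x$ is coprime to $b^2y$, there is $c\in D$ such that $n=x+cb^2y$ is good. (If $y=0$, then $x$ is a unit; otherwise use the Chinese remainder theorem.) Applying Lemma~\ref{lem5}(i) to $E_{21}(bc)$ gives
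\[
P_{b,u}(by,x)\sim P_{b,u}(by,n)=\langle b,y;n,u\rangle.
\]
By \eqref{eqn2}, this pair is elementary if $\langle n,u;b,y\rangle=P_{n,y}(nu,b)$ is elementary. The latter holds by \eqref{eqn3}, because $n$ is good and $b\in H(n)$.
\end{proof}

\section{Number fields}\label{sec5}

We turn to the proof of Theorem~\ref{thm3}. To begin with, we keep the notation and assumptions of Section~\ref{sec4}, and we suppose that $K$ is a number field. For the class field theory used in the next lemma, see \cite{Ne}.

\begin{lemma}\label{lem8}
Let $\ell$ be a rational prime, let $N\in D$ be nonzero and coprime to $\ell$, and let $m\in D$ be nonzero and coprime to $N$. Then infinitely many prime ideals of $D$ have a generator $\pi$ such that $\pi\equiv m\pmod N$ and the image of $D^\times$ in $(D/\pi^2D)^\times$ has index prime to $\ell$.
\end{lemma}
\begin{proof}
Consider the group of fractional ideals of $D$ that are prime to $N$, modulo the principal ideals with a generator congruent to $1$ modulo $N$. Let $L$ be the corresponding class field. The abelian extension $L/K$ is unramified at the primes of $D$ that do not divide $N$, and the places in $S$ split completely in it. Let $\sigma\in\operatorname{Gal}(L/K)$ be the Artin symbol of $mD$. A prime of $D$ that does not divide $N$ and has Frobenius element $\sigma$ has a generator congruent to $m$ modulo $N$.

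Next we define a second abelian extension $M/K$. Let $\zeta$ be a primitive $\ell$th root of unity. If $\zeta\notin K$, then let $M=K(\zeta)$. If $\zeta\in K$, then let $M=K(\varepsilon^{1/\ell})$, where $\varepsilon$ is a unit of $D$ that is not an $\ell$th power in $K$. Such a unit exists because $D^\times$ is infinite and finitely generated, and $D$ is integrally closed. In both cases $M\neq K$, and $M/K$ is unramified at the primes of $D$ that do not divide $\ell$.

Since $N$ is coprime to $\ell$, the abelian extension $(L\cap M)/K$ is unramified at every prime of $D$, and the places in $S$ split completely in it. Its Galois group is therefore a quotient of the class group of $D$, which is trivial. Hence $L\cap M=K$. By Chebotarev's theorem, there are infinitely many primes of $D$, not dividing $\ell N$, whose Frobenius element is $\sigma$ in $L$ and is nontrivial in $M$.

Take such a prime, with generator $\pi\equiv m\pmod N$, and let $\nu=|D/\pi D|$. The kernel of the surjection $(D/\pi^2D)^\times\longrightarrow(D/\pi D)^\times$ has order $\nu$, which is prime to $\ell$. So it suffices to show that the image of $D^\times$ in the cyclic group $(D/\pi D)^\times$ has index prime to $\ell$. If $\zeta\notin K$, then the condition on the Frobenius element in $M$ says that $\ell$ does not divide the order $\nu-1$ of this group. If $\zeta\in K$, then it says that $\varepsilon$ is not an $\ell$th power in this group. The result follows in each case.
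\end{proof}

We claim that $H(m)=(D/m^2D)^\times$ for every good $m$. Suppose otherwise. By Lemma~\ref{lem6}, the quotient $(D/m^2D)^\times/H(m)$ then has an element of prime order $\ell$. Using the Chinese remainder theorem, represent it by a nonzero element $n$ of $D$ that is coprime to $mw\ell$. Thus $n$ is good, and
\[
m\perp n^\ell\quad\text{but}\quad m\not\perp n.
\]
Apply Lemma~\ref{lem8} with $N=n^{2\ell}$, and choose $\pi$ so that it does not divide $wn$. Then $\pi$ is good.

By symmetry, $m\in H(n^\ell)$. Since $\pi\equiv m\pmod{n^{2\ell}}$, we have $\pi\in H(n^\ell)$, and by symmetry again, $n^\ell\in H(\pi)$. But $H(\pi)$ contains the image of $D^\times$, so its index in $(D/\pi^2D)^\times$ is prime to $\ell$. Therefore $n\in H(\pi)$, or equivalently $\pi\in H(n)$. As $\pi\equiv m\pmod{n^2}$, we conclude that $m\perp n$, a contradiction. This proves the claim, and Lemma~\ref{lem7} shows that $D[t,t^{-1}]$ is a $\GE$-ring.

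It remains to remove the assumption that $S$ is finite. Let $D$ be any ring that satisfies the hypotheses of Theorem~\ref{thm3}, with field of fractions $K$. Being integrally closed, $D$ contains the ring of integers of $K$, so it is the ring of $\Sigma$-integers for some set of places $\Sigma$ that includes the archimedean places. This set has at least two elements, because $D^\times$ is infinite. The primes in $\Sigma$ generate the class group of $K$, because $D$ is a principal ideal domain, and finitely many of them suffice. Hence $D$ is a directed union of rings $D'$ of the kind just treated. Each matrix in $\SL(D[t,t^{-1}])$ has entries in one of the rings $D'[t,t^{-1}]$, so it is a product of elementary matrices. Theorem~\ref{thm3} is now established.

\section{Function fields}\label{sec6}

Finally we prove Theorem~\ref{thm4}. The results of Section~\ref{sec4} apply, and now every nonzero element of $D$ is good.

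First we show that $H(\pi)=(D/\pi^2D)^\times$ for each prime element $\pi$ of $D$. Suppose not, and choose a counterexample $\pi$ of least degree $d$. Let $\chi$ be a nontrivial character of $(D/\pi^2D)^\times$ that is trivial on $H(\pi)$. It is trivial on the image of $D^\times$, so we can define a character of the group of divisors prime to $\pi$ by assigning the value $\chi(n)$ to the place of a prime element $n$, and the value $1$ to each place in $S$. This is a ray class character modulo $\pi^2$, which we also denote by $\chi$. It is nontrivial on principal divisors, so it is ramified, and its conductor has degree at most $2d$.

If $n$ is a prime element of degree less than $d$, then $\pi\in H(n)$, by the choice of $\pi$, and so $n\in H(\pi)$. Hence $\chi(v)=1$ for every place $v$ of $K$ of degree less than $d$. Let $r=d-1$, which is at least $1$. Then
\[
\sum_{\deg v\,\mid\, r}(\deg v)\,\chi(v)^{r/\deg v}=\sum_{\deg v\,\mid\, r}\deg v.
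\]
We estimate both sides using Weil's theorems (see \cite[Chapters~5 and~9]{Ro}). The $L$-function of $\chi$ is a polynomial of degree at most $2g-2+2d$ whose inverse roots have absolute value $q^{1/2}$, so the left-hand side is at most $(2g-2+2d)q^{r/2}$ in absolute value. The right-hand side is the number of $\mathbb{F}_{q^r}$-points on the smooth projective curve with function field $K$, which is at least $q^r+1-2gq^{r/2}$. It follows that $q^{(d-1)/2}<4g+2d-2$, contrary to hypothesis.

Now let $m$ and $n$ be any nonzero coprime elements of $D$. For each prime factor $\pi$ of $m$ we have $n\in H(\pi)$, and hence $\pi\in H(n)$. By Lemma~\ref{lem6} we obtain $m\in H(n)$, so $n\in H(m)$. Thus $H(m)=(D/m^2D)^\times$ for all nonzero $m$, and Theorem~\ref{thm4} follows from Lemma~\ref{lem7}.

\begin{thebibliography}{99}

\bibitem{Ab} P. Abramenko, \emph{Non-elementary generation of $SL_2(R[1/\pi])$ and of $SL_2(F[t_1,t_1^{-1},t_2,t_2^{-1}])$}, preprint (2026), arXiv:2612.18728.

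\bibitem{BaMo} S. Bachmuth and H. Y. Mochizuki, \emph{$E_2\neq SL_2$ for most Laurent polynomial rings}, Amer. J. Math. \textbf{104} (1982), 1181--1189.

\bibitem{BaMiSe} H. Bass, J. Milnor and J.-P. Serre, \emph{Solution of the congruence subgroup problem for $SL_n$ $(n\geq3)$ and $Sp_{2n}$ $(n\geq2)$}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{33} (1967), 59--137.

\bibitem{Ch} H. Chu, \emph{On the $GE_2$ of graded rings}, J. Algebra \textbf{90} (1984), 208--216.

\bibitem{Co} P. M. Cohn, \emph{On the structure of the $GL_2$ of a ring}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{30} (1966), 5--53.

\bibitem{Hu} K. Hutchinson, \emph{$GE_2$-rings and a graph of unimodular rows}, J. Pure Appl. Algebra \textbf{226} (2022), 107074.

\bibitem{IoSe} V. Ionin and A. Semidetnov, \emph{An explicit non-elementary matrix over a bivariate Laurent polynomial ring}, preprint (2026), arXiv:2609.04275.

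\bibitem{Li} B. Liehl, \emph{On the group $SL_2$ over orders of arithmetic type}, J. Reine Angew. Math. \textbf{323} (1981), 153--171.

\bibitem{Ne} J. Neukirch, \emph{Algebraic number theory}, Springer, Berlin, 1999.

\bibitem{Ro} M. Rosen, \emph{Number theory in function fields}, Springer, New York, 2002.

\bibitem{Su} A. A. Suslin, \emph{On the structure of the special linear group over polynomial rings}, Math. USSR Izv. \textbf{11} (1977), 221--238.

\bibitem{Va1} L. N. Vaserstein, \emph{On the group $SL_2$ over Dedekind rings of arithmetic type}, Math. USSR Sb. \textbf{18} (1972), 321--332.

\bibitem{Va2} L. N. Vaserstein, \emph{Bass's first stable range condition}, J. Pure Appl. Algebra \textbf{34} (1984), 319--330.

\end{thebibliography}

\end{document}
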